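\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Eb}{\mathbb{E}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ml}{\mu_{\rm loop}}

\title{An arcsine inequality for loop soups and explicit exponent bounds in three dimensions}
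\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend Lupu's arcsine formula for the metric graph loop soup from intensity
$\frac12$ to a sharp inequality at every intensity $\alpha\in(0,1)$. For a given
normalized Green's function, a single cable maximizes the probability that two
points are connected when $\alpha\le\frac12$, and minimizes it when
$\alpha\ge\frac12$. In particular, on every transient metric graph and for
$\alpha\le\frac12$, the two-point function is bounded by a constant times the power
$2(1-\alpha)$ of the normalized Green's function. We deduce explicit bounds for the
three-dimensional Brownian loop soup at all intensities $\alpha\le\frac12$. Its
one-arm exponent is at least $1-\alpha$, and its generalized intersection exponent
satisfies $\xi_\alpha(1,2-2\alpha)\le1+\alpha$. Consequently, its clusters have
Hausdorff dimension at most $2+\alpha$, and its local cut points have dimension at
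least $1-\alpha$.
\end{abstract}

\section{Introduction}
A loop soup of intensity $\alpha$ is a Poisson collection of Markovian loops
\cite{LW04,LJ11}. Outside the plane, its clusters are well understood at only one
intensity. For $\alpha=\frac12$, Lupu \cite{Lup16} identified the clusters on a metric
graph with the sign components of the Gaussian free field (GFF), and deduced that
\begin{equation}\label{eq:lupu}
 \Pb(x\leftrightarrow y)=\frac2\pi\arcsin\theta_{xy},
 \qquad \theta_{xy}:=\frac{G(x,y)}{\sqrt{G(x,x)G(y,y)}},
\end{equation}
where $G$ is the Green's function. This formula and the explicit law of the cluster
capacity \cite{DPR22} underlie much of the theory. For instance, \eqref{eq:lupu} is the
key to the proof that $\frac12$ is the critical intensity on the metric graph of $\Zb^d$,
$d\ge3$ \cite{CDL24}.

At other intensities the two-point function is not determined by the Green's function,
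and the known bounds on exponents are much less precise. This is especially visible for
the Brownian loop soup (BLS) in $\Rb^3$. Its one-arm exponent exists \cite{CD25,JL26} and
gives the dimension of the clusters \cite{Gao26}. Gao, Li and Li \cite{GLL26} introduced
its generalized intersection exponents, proved their continuity at $\alpha=0$, and
showed that one of them gives the dimension of the local cut points. None of these
exponents is known at any subcritical intensity $\alpha>0$.

In this paper we show that \eqref{eq:lupu} survives at every $\alpha\in(0,1)$ as a
sharp inequality, valid on all metric graphs. Since no assumption is made on the
geometry, the inequality also applies in rough random domains, such as the complement of
a Brownian path together with its clusters. This leads to explicit bounds on both kinds of
three-dimensional exponents throughout $0<\alpha\le\frac12$.

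\subsection{The arcsine inequality on metric graphs}
A \emph{network} is a finite metric graph with a distinguished set of vertices of degree
one, called \emph{tips}, at least one in each connected component. The other vertices are
called \emph{inner}. Edges are called cables, and their lengths are resistances. Brownian
motion is killed at the tips.

Let $\mu_{ij}$ be the Brownian excursion measure from tip $i$ to tip $j$; see
Section~\ref{subsec:networks}. For $i\ne j$, its total mass $C_{ij}$ is the conductance
between $i$ and $j$ in the equivalent electrical network on the tips. For a non-negative
function $\phi$ on the tips, the \emph{$\phi$-cloud} is the Poisson process of excursions
with intensity
\[
 \mathbf n_\phi:=\frac12\sum_{i,j}\phi_i\phi_j\,\mu_{ij}.
\]
Clusters of a loop soup are defined by finite chains of intersecting loops. As in
\cite{GLL26}, $\Lambda(V)$ denotes the union of a set $V$ and the clusters that meet it.
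Two sets $V,V'$ are \emph{connected} if $V'\cap\Lambda(V)\ne\emptyset$.

Let $\phi,\psi\ge0$ have disjoint supports. Sample the $\phi$-cloud, the $\psi$-cloud and
a loop soup of intensity $\alpha$ independently, and set
\[
 q:=\Pb(\text{the two clouds are not connected}),
 \qquad \beta:=\sum_{i\ne j}C_{ij}\phi_i\psi_j .
\]
Let $\mathsf g_a$ denote a Gamma variable with shape $a$ and scale $1$, and let $K_a$ be the
modified Bessel function. Define
\begin{equation}\label{eq:Psi}
 \Psi(\beta):=\Eb\exp\Big(-\frac{\beta^2}{4\mathsf g_{1-\alpha}}\Big)
 =\frac{2}{\Gamma(1-\alpha)}\Big(\frac\beta2\Big)^{1-\alpha}K_{1-\alpha}(\beta).
\end{equation}
Our main result is the following comparison.

\begin{theorem}\label{thm:main}
For every network and all $\phi,\psi$ as above,
\[
 q\ge\Psi(\beta)\quad\text{if }0<\alpha\le\tfrac12,
 \qquad\qquad
 q\le\Psi(\beta)\quad\text{if }\tfrac12\le\alpha<1 .
\]
Equality holds for all $\alpha\in(0,1)$ when the network is a single cable.
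\end{theorem}

It implies the announced extension of \eqref{eq:lupu}, and a corresponding statement for
the capacity of the cluster $\Cc_x$ of a point $x$. Let $\mathsf b$ have the
generalized arcsine law ${\rm Beta}(1-\alpha,\alpha)$.

\begin{theorem}\label{thm:arcsine}
Consider a connected network, or a connected, locally finite, transient metric graph.
If $0<\alpha\le\frac12$, then for all distinct points $x,y$ which are not tips,
\begin{equation}\label{eq:arcsine}
 \Pb(x\leftrightarrow y)\le\Pb(\mathsf b\le\theta_{xy}^2)
 =\frac{\sin\pi\alpha}{\pi}\int_0^{\theta_{xy}^2}s^{-\alpha}(1-s)^{\alpha-1}\,ds,
\end{equation}
and for all $u>0$,
\begin{equation}\label{eq:cap}
 \Eb\big[e^{-u\capa(\Cc_x)}\big]\ge\Eb\exp\Big(-\frac{u}{G(x,x)\,\mathsf b}\Big).
\end{equation}
If $\frac12\le\alpha<1$, then the reverse of \eqref{eq:arcsine} holds. On an interval,
\eqref{eq:arcsine} is an equality.
\end{theorem}

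For $\alpha\le\frac12$, taking $u=1/s$ in \eqref{eq:cap}, we get
\[
 \Pb(x\leftrightarrow y)\le C\theta_{xy}^{2(1-\alpha)},\qquad
 \Pb(\capa(\Cc_x)\ge s)\le C\,(G(x,x)s)^{-(1-\alpha)},
\]
where $C$ depends only on $\alpha$. Random walk loop soup clusters are contained in metric
graph clusters, and a connected subset of $\Zb^3$ of diameter $N$ has capacity at least
$cN/\log N$. Hence we have the following.

\begin{corollary}\label{cor:lattice}
Let $d\ge3$ and $0<\alpha\le\frac12$. For the loop soup on $\Zb^d$ or on its metric graph,
\[
 \Pb(0\leftrightarrow x)\le C|x|^{-2(1-\alpha)(d-2)}.
\]
In particular, the expected cluster size is finite if $\alpha<\frac{d-4}{2(d-2)}$. For
$d=3$, the origin is connected to distance $N\ge2$ with probability at most
$C(\log N/N)^{1-\alpha}$.
\end{corollary}

\subsection{One-arm and generalized intersection exponents in three dimensions}
Let $\Lc^\alpha$ be the BLS in $\Rb^3$, let $\Bc_s(x)$ be the open ball of radius $s$
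around $x$, and put $\Bc_s=\Bc_s(0)$. The one-arm exponent \cite{CD25,JL26} is defined by
\[
 \Pb\big(\Bc_1\overset{\Lc^\alpha}{\longleftrightarrow}\partial\Bc_R\big)
 =R^{-\xi_{\rm arm}(\alpha)+o(1)},\qquad R\to\infty .
\]

\begin{theorem}\label{thm:arm}
For all $0<\alpha\le\frac12$, we have $\xi_{\rm arm}(\alpha)\ge1-\alpha$.
\end{theorem}

We recall the generalized intersection exponent of \cite{GLL26} in the case of one
enlarged path. Run two independent Brownian motions from uniform points of
$\partial\Bc_1$ until they reach $\partial\Bc_{e^r}$. Keep only those loops which lie in
$\Bc_{e^r}$ but not in $\Bc_1$, and let $\Lambda_r$ be the first path together with the
clusters of these loops that it meets. Let $Z_r$ be the conditional probability, given
the first path and the loops, that the second path avoids $\Lambda_r$. Then
\[
 \xi_\alpha(1,\lambda):=-\lim_{r\to\infty}\frac1r\log\Eb[Z_r^\lambda].
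\]
At $\alpha=0$ one has Lawler's exact value $\xi_0(1,2)=1$ \cite{Law91}. The next theorem
extends this identity to positive intensities as a pair of inequalities.

\begin{theorem}\label{thm:GIE}
For all $0<\alpha\le\frac12$,
\[
 1-\alpha\le\xi_\alpha(1,2-2\alpha)\le1+\alpha .
\]
In particular, $\xi_\alpha(1,1)\le1+\alpha$ and
$1\le\xi_\alpha(1,2)\le\frac{1+\alpha}{1-\alpha}$.
\end{theorem}

In this range of intensities, almost surely the closure of every cluster has dimension
$3-\xi_{\rm arm}(\alpha)$ \cite[Theorem~1.1]{Gao26}, and the set $G_{\rm loc}$ of local
cut points has dimension $\max\{2-\xi_\alpha(1,1),0\}$ \cite[Theorem~1.4]{GLL26}. This
gives the following.

\begin{corollary}\label{cor:dim}
Let $0<\alpha\le\frac12$. Almost surely, every cluster $\Cc$ of $\Lc^\alpha$ satisfies
$\dim_{\mathcal H}(\overline\Cc)\le2+\alpha$, and
$\dim_{\mathcal H}(G_{\rm loc})\ge1-\alpha$.
\end{corollary}

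\paragraph{Relation to earlier work.}
At $\alpha=\frac12$, Theorem~\ref{thm:main} reads $q=e^{-\beta}$, which is known from the
GFF coupling \cite{LuW18,ALS20}. The equality cases are also known. They come from the
description of one-dimensional loop soups by squared Bessel processes \cite{Lup18}; see
\cite{Mon26} for metric trees. Jego, Lupu and Qian \cite{JLQ23} found the same Bessel
exponent $1-\alpha$, on a logarithmic scale, in planar crossing probabilities. Our
contribution is that the one-dimensional model is extremal among all geometries.

On $\Zb^3$ and for small $\alpha$, Chang and Sapozhnikov \cite{CS16} bounded the one-arm
probability with exponent $1-C/\log(1/\alpha)$. Gao \cite{Gao26} improved this to
$1-C\alpha$, and proved $c\alpha\le1-\xi_{\rm arm}(\alpha)\le C\alpha$, again for
small $\alpha$ and with unspecified constants. Thus Theorem~\ref{thm:arm} has the right
order at $\alpha=0$. At $\alpha=\frac12$, the values $1-\alpha=\frac12$ and
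$1+\alpha=\frac32$ are the exponents of the metric graph of $\Zb^3$ discussed in
\cite[Section~1.1]{GLL26}.

We do not determine the Brownian exponents. Indeed, $\xi_{\rm arm}(\frac12)>\frac12$ by
\cite{CD25}, so Theorem~\ref{thm:arm} is strict at that endpoint. Our method gives no
bound for the BLS when $\alpha>\frac12$.

\medskip
The paper is organized as follows.
\begin{itemize}
\item \textbf{Section 2:} We collect standard facts on networks and treat the single
cable.
\item \textbf{Section 3:} We prove Theorems~\ref{thm:main} and~\ref{thm:arcsine}. We move
one tip into the network, as in the GFF explorations of \cite{LuW18,DW20}. At
$\alpha=\frac12$ this gives a closed parabolic equation for $q$. For other $\alpha$ there
is an extra term, equal to $\alpha-\frac12$ times a diagonal entry of a positive
semidefinite matrix. The Cauchy--Schwarz inequality bounds this entry from below in terms
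of the gradient of $q$, which is enough for a maximum principle.
\item \textbf{Section 4:} We transfer the inequality to the BLS in an arbitrary open
subset of $\Rb^3$, and show that loops can take the place of the clouds.
\item \textbf{Section 5:} We prove Theorems~\ref{thm:arm} and~\ref{thm:GIE}. For the latter,
we stop a Brownian motion just before it hits a cluster, in the spirit of Lawler's
computation of $\xi_0(1,2)$, and apply the inequality in the complement of the enlarged
path.
\end{itemize}

\section{Preliminaries}
\subsection{Notation}
Throughout, $\alpha\in(0,1)$, and we write
\[
 \nu:=1-\alpha,\qquad\delta:=\tfrac12-\alpha .
\]
Constants $c,C$ may depend on $\alpha$ and may change from line to line. Paths are
identified with their ranges when convenient. We write $\mu_{x,y,t}$ for the measure on
bridges of duration $t$ from $x$ to $y$, with total mass the heat kernel $p_t(x,y)$, and
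\[
 \mu_{x,y}=\int_0^\infty\mu_{x,y,t}\,dt,\qquad
 \ml=\int dx\int_0^\infty\frac{dt}t\,\mu_{x,x,t}.
\]
The mass of $\mu_{x,y}$ is $G(x,y)$, and the loop soup has intensity $\alpha\ml$. In $\Rb^3$
we use standard Brownian motion. For an open set $D\subseteq\Rb^3$, a superscript $D$
restricts a path measure to paths in $D$, and $G_D$ and $\Lc_D^\alpha$ denote the Green's
function and the soup in $D$.

\subsection{Networks and their loop soups}\label{subsec:networks}
On a network, $G$ is normalized by the energy $\mathcal E(f)=\int(f')^2$. Thus $G(x,x)$ is
the effective resistance from $x$ to the tips. The capacity of a compact set is the least
energy of a function equal to $1$ on it and to $0$ at the tips. The measure $\mu_{ij}$ is the
limit of $s^{-2}\mu_{x,y}$ as $s\to0$, where $x$ and $y$ are at distance $s$ from $i$
and $j$. \emph{Cutting} at a point $z$ means replacing $z$ by one tip for each
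direction at $z$.

Let $u_\phi$ be the harmonic extension of $\phi$. The response matrix $Q$ is defined by
$\phi\cdot Q\psi=\mathcal E(u_\phi,u_\psi)$. Then $-(Q\phi)_i$ is the inward derivative of
$u_\phi$ at $i$, and $Q_{ij}=-C_{ij}$ for $i\ne j$. Hence $\beta=-\phi\cdot Q\psi$.

For a compact set $A$, let $G^A$ and $Q^A$ be the Green's function and the response
matrix when $A$ is grounded. For tips $i,j\notin A$, put
$T^A_{ij}:=\mu_{ij}(\text{hit }A)\ge0$. Differentiating
$\mu_{x,y}(\text{hit }A)=G(x,y)-G^A(x,y)$ at the tips gives $T^A_{ij}=Q^A_{ij}-Q_{ij}$.
The function $u_\phi$ is $\mathcal E$-orthogonal to functions vanishing at the tips. So, if $\phi$
vanishes at the tips in $A$, then
\begin{equation}\label{eq:hit}
 2\mathbf n_\phi(\text{hit }A)=\phi\cdot T^A\phi
 =\min\{\mathcal E(f):f=u_\phi\text{ on }A,\ f=0\text{ at all tips}\}.
\end{equation}
The second equality also holds for signed $\phi$. In particular, \emph{$T^A$ is
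positive semidefinite}.

We use the following standard facts; see \cite{LJ11,Lup16,Lup18}.
\begin{itemize}
\item[(F1)] The loops which stay in a subnetwork form its loop soup. The traces of the
loops on the inner vertices form the random walk loop soup. A loop or excursion which
visits a given point, other than a tip, almost surely enters every direction at that point.
\item[(F2)] The loops which visit both a point $z$ and a compact set $A\not\ni z$ have
$\ml$-measure $\log(G(z,z)/G^A(z,z))$.
\item[(F3)] The total local time $\ell_z$ of the soup at $z$ has the law of
$G(z,z)\mathsf g_\alpha$. Given $\ell_z$, the excursions of the loops away from $z$ form a
cloud in the network cut at $z$, with value $\sqrt{2\ell_z}$ at the new tips and $0$ at
the others.
\item[(F4)] On $(0,\infty)$ with a tip at $0$, the ranges $[x,y]$ of the loops have intensity
$\alpha(y-x)^{-2}dx\,dy$, and the heights of the excursions of a $\psi$-cloud have
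intensity $\frac12\psi^2y^{-2}dy$. Twice the total occupation field is a squared Bessel
process of dimension $2\alpha$ started from $\psi^2$, and its zeros are the boundaries of
the clusters. The first zero has the law of $\psi^2/(2\mathsf g_\nu)$. For $\psi=0$, points
covered by no loop accumulate at $0$.
\end{itemize}

In the setting of Theorem~\ref{thm:main}, let $J$ be the support of $\psi$ and let $I$ be
the set of the other tips. Let $\Kc$ be the closure of the union of the $\psi$-cloud and
the clusters that it meets. Every component of $\Kc$ contains a tip of $J$, so $\Kc$ is a
finite union of segments.

Almost surely $\Kc$ contains no tip $i\in I$. Indeed, the loops and $\psi$-excursions
through the midpoint of the cable of $i$ stay at a positive distance from $i$. By (F4),
the loops between that midpoint and $i$ leave uncovered points arbitrarily close to $i$.

By (F1), taking the closure does not affect hitting events. Thus \eqref{eq:hit} gives
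\begin{equation}\label{eq:qM}
 q=\Eb[M],\qquad M:=\exp\big(-\tfrac12\,\phi\cdot T^\Kc\phi\big).
\end{equation}

\subsection{The single cable}
\begin{lemma}\label{lem:cable}
If the network is a single cable, then $q=\Psi(\beta)$.
\end{lemma}
\begin{proof}
We may assume that the cable is $[0,r]$, with value $\psi>0$ at $0$ and $\phi>0$ at $r$.
Then $\beta=\phi\psi/r$ and $\Kc=[0,\zeta]$ for some $\zeta<r$. The map
$x\mapsto rx/(r-x)$ sends the two intensities in (F4), restricted to $(0,r)$, to the
same intensities on $(0,\infty)$. So $r\zeta/(r-\zeta)$ has the law of
$\psi^2/(2\mathsf g_\nu)$. Since
\[
 T^\Kc=\frac1{r-\zeta}-\frac1r=\frac1{r^2}\cdot\frac{r\zeta}{r-\zeta},
\]
the claim follows from \eqref{eq:qM} and \eqref{eq:Psi}.
\end{proof}

\begin{lemma}\label{lem:Psi}
We have $1-\Psi(\beta)\le C\beta^{2\nu}$, and for $\beta>0$,
\begin{equation}\label{eq:ODE}
 \Psi''-\Psi=\frac{2\delta}\beta\Psi' .
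\end{equation}
Moreover, $\Psi(a)\Psi(b)\ge\Psi(a+b)$ for all $a,b\ge0$ if $\delta\ge0$, and the reverse
inequality holds if $\delta\le0$.
\end{lemma}
\begin{proof}
For the first claim, bound the density of $\mathsf g_\nu$ by $x^{\nu-1}/\Gamma(\nu)$ and rescale.
Equation \eqref{eq:ODE} is the modified Bessel equation, written for $\beta^\nu K_\nu(\beta)$.

The function $y=-\Psi'/\Psi>0$ satisfies $y'=y^2-1+2\delta y/\beta$. Differentiating once
more gives
\[
 \big(\beta^{-2\delta}\Psi^2y'\big)'=-2\delta\,\beta^{-2\delta-2}\,\Psi^2y .
\]
Since $\Psi^2y'=(\Psi')^2-\Psi\Psi''$ decays exponentially, integration from $\infty$
shows that $y'$ has the sign of $\delta$. Thus $-\log\Psi$ is convex for $\delta\ge0$ and
concave for $\delta\le0$. It vanishes at $0$, which proves the last claim.
\end{proof}

\section{Comparison with a single cable}
\subsection{The maximum principle}
We reduce Theorem~\ref{thm:main} to two lemmas. Fix a connected network $\Gc$ with at least
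one inner vertex, and fix $\psi\ne0$. Every tip $i\in I$ is joined to an inner vertex by
a cable, of length $r_i^0$ say. Let $\Gc_r\subseteq\Gc$ be obtained by moving these tips
inwards so that the lengths become $r_i$. We regard $q$ and $\beta$ as functions on
\[
 \Omega:=\Big\{(r,\phi):\ r\in\prod_{i\in I}(0,r_i^0],\ \phi\in[0,\infty)^I\Big\}.
\]
With $Q$ the response matrix of $\Gc_r$, put
\[
 a_i:=(Q\phi)_i,\qquad H_i:=-(Q\psi)_i>0,\qquad\text{so that}\qquad\beta=\sum_{i\in I}\phi_iH_i .
\]
Write $\partial_i=\partial/\partial\phi_i$. Let $\dot\partial_i$ be the right derivative
at $t=0$ when $r_i$ is replaced by $r_i-t$. Define
\[
 \mathsf L_i:=\dot\partial_i+\tfrac12\partial_i^2-a_i\partial_i-\tfrac12H_i^2 .
\]

\begin{lemma}\label{lem:PDE}
Let $(r,\phi)\in\Omega$, and let $\overline T:=\Eb[T^\Kc M]$, restricted to the tips
where $\phi>0$. This matrix is finite and positive semidefinite. If $\phi_i>0$, then the
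derivatives of $q$ which appear in $\mathsf L_i$ exist, and
\begin{equation}\label{eq:PDE}
 \partial_iq=-(\overline T\phi)_i,\qquad
 \mathsf L_iq=-\delta\,\overline T_{ii},\qquad
 \mathsf L_i\Psi(\beta)=\delta H_i^2\,\frac{\Psi'(\beta)}\beta .
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:compact}
Let $(r^m,\phi^m)$ be a sequence in $\Omega$ along which $|q-\Psi(\beta)|$ is bounded
away from $0$. Along a subsequence, the pair $(q,\beta)$ converges either to its value at
a point of $\Omega$ whose first coordinate is $\lim r^m$, or to its value for some
boundary data on a network with fewer inner vertices than $\Gc$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Lemmas~\ref{lem:PDE} and~\ref{lem:compact}]
Fix $\sigma\in\{-1,1\}$ with $\sigma\delta\ge0$. We show that
\[
 F:=\sigma\big(q-\Psi(\beta)\big)\ge0
\]
by induction on the number of inner vertices. Over connected components, $q$ is
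multiplicative and $\beta$ is additive. By Lemma~\ref{lem:Psi}, it is therefore enough at
each step to treat connected networks. Lemma~\ref{lem:cable} starts the induction.

Suppose that $F<0$ for some data on a connected network $\Gc$, and that the claim holds
for all networks with fewer inner vertices. Then $\psi\ne0$. Choose $\epsilon>0$ so small
that $F+\epsilon\sum_ir_i$ has a negative infimum over $\Omega$. Apply
Lemma~\ref{lem:compact} to a minimizing sequence. The second alternative contradicts the
induction hypothesis, so the infimum is attained.

At a minimum point we have $F<0$, and hence $\phi\ne0$ and $\beta>0$. Choose $i$ with
$\phi_i>0$. Minimality gives $\dot\partial_iF\ge\epsilon$, $\partial_iF=0$ and
$\partial_i^2F\ge0$. Therefore
\begin{equation}\label{eq:contradiction}
 \mathsf L_iF\ge\epsilon .
\end{equation}
On the other hand, $\partial_jF=0$ for every $j$ with $\phi_j>0$. By \eqref{eq:PDE}, this
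means that $(\overline T\phi)_j=-\Psi'(\beta)H_j$ for all such $j$. Summing against $\phi_j$ gives
$\phi\cdot\overline T\phi=-\beta\Psi'(\beta)>0$. Since $\overline T$ is positive
semidefinite, the Cauchy--Schwarz inequality yields
\[
 \overline T_{ii}\ge\frac{(\overline T\phi)_i^2}{\phi\cdot\overline T\phi}
 =-H_i^2\,\frac{\Psi'(\beta)}\beta .
\]
Using \eqref{eq:PDE} again, we find
\[
 \mathsf L_iF=-\sigma\delta\Big(\overline T_{ii}+H_i^2\,\frac{\Psi'(\beta)}\beta\Big)\le0,
\]
which contradicts \eqref{eq:contradiction}.
\end{proof}

\subsection{Moving a tip}
\begin{proof}[Proof of Lemma~\ref{lem:PDE}]
Write $T=T^\Kc$. Its entries are non-negative, so
\begin{equation}\label{eq:Mbound}
 M\le\exp\Big(-\tfrac12\sum_j\phi_j^2T_{jj}\Big).
\end{equation}
Also $T_{jl}\le\sqrt{T_{jj}T_{ll}}$. Thus $M$ times any polynomial in the entries
$T_{jl}$ with $\phi_j,\phi_l>0$ is bounded, locally uniformly in these coordinates of
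$\phi$. It follows that $\overline T$ is finite and positive semidefinite, and that we may
differentiate \eqref{eq:qM} in $\phi_i$ under the expectation. With $v:=(T\phi)_i$,
\begin{equation}\label{eq:dphi}
 \partial_iM=-vM,\qquad\partial_i^2M=(v^2-T_{ii})M .
\end{equation}
This proves the first identity.

Now let $0<t\le r_i/2$, and move the tip $i$ to the point $z$ at distance $t$ from it.
A subscript $t$ refers to the shortened network. Put $\lambda=Q_{ii}$ and
$\lambda'=Q^\Kc_{ii}=\lambda+T_{ii}$. Seen from $i$, the network is a single resistance
$1/\lambda$, and we reduce this resistance by $t$. Hence
\begin{equation}\label{eq:short}
 G(z,z)=t(1-t\lambda),\qquad
 (Q_t)_{jl}=Q_{jl}+\frac{t\,Q_{ji}Q_{il}}{1-t\lambda}.
\end{equation}
If $z\notin\Kc$, then $\Kc$ misses the whole segment from $i$ to $z$, and the same formulas
hold for $G^\Kc$ and $Q^\Kc$ with $\lambda'$ in place of $\lambda$. Since
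$(Q^\Kc\phi)_i=a_i+v$, we obtain
\begin{equation}\label{eq:Tt}
 \phi\cdot T^\Kc_t\phi=\phi\cdot T\phi+\frac{t(a_i+v)^2}{1-t\lambda'}-\frac{ta_i^2}{1-t\lambda}.
\end{equation}

We next compare the laws of $\Kc$ in the two networks. Let $\Kc_t$ be built from the loops
and $\psi$-excursions which avoid $z$. We have $z\notin\Kc$ exactly when no
$\psi$-excursion visits $z$ and no loop visits both $z$ and $\Kc_t$. In that case
$\Kc=\Kc_t$. The paths through $z$ are independent of $\Kc_t$. By \eqref{eq:hit} and
$u_\psi(z)=tH_i$,
\[
 \mathbf n_\psi(\text{hit }z)=\frac{u_\psi(z)^2}{2G(z,z)}=\frac{tH_i^2}{2(1-t\lambda)} .
\]
Combining this with (F2), we see that the law of $\Kc_t$ has density
\[
 \one_{\{z\notin\Kc\}}\Big(\frac{1-t\lambda}{1-t\lambda'}\Big)^{\alpha}
 \exp\Big(\frac{tH_i^2}{2(1-t\lambda)}\Big)
\]
with respect to the law of $\Kc$. With \eqref{eq:Tt}, this gives $q_t=\Eb[M_t]$, where
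\begin{equation}\label{eq:Mt}
 M_t:=M\,\one_{\{z\notin\Kc\}}\Big(\frac{1-t\lambda}{1-t\lambda'}\Big)^{\alpha}
 \exp\Big(\frac{t(H_i^2+a_i^2)}{2(1-t\lambda)}-\frac{t(a_i+v)^2}{2(1-t\lambda')}\Big).
\end{equation}

We claim that $t\mapsto M_t$ is Lipschitz on $[0,r_i/2]$, uniformly in $\Kc$. Note that
$\lambda\le1/r_i$. If $\Kc$ misses the cable of $i$, then $\lambda'\le1/r_i$ and
$|a_i+v|\le\|\phi\|_\infty/r_i$, and the claim is clear. Otherwise, let
$s=\dist(i,\Kc)\in(0,r_i]$. Then $\lambda'=1/s$ and $a_i+v=\phi_i/s$. Thus $M_t$ is a smooth
deterministic function of $t$ multiplied by
\[
 \big(s^\alpha Me^{\phi_i^2/(2s)}\big)\,\chi(s-t),\qquad
 \chi(x):=\one_{\{x>0\}}\,x^{-\alpha}e^{-\phi_i^2/(2x)} .
\]
The first factor is bounded by \eqref{eq:Mbound}, because $T_{ii}=1/s-\lambda$. The function
$\chi$ is Lipschitz on $\Rb$, because $\phi_i>0$. This proves the claim.

We may therefore differentiate under the expectation. From \eqref{eq:Mt},
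\[
 \dot\partial_iq=\Eb\Big[M\Big(\alpha T_{ii}+\tfrac12H_i^2-a_iv-\tfrac12v^2\Big)\Big].
\]
Adding the terms given by \eqref{eq:dphi}, we get
$\mathsf L_iq=(\alpha-\frac12)\Eb[MT_{ii}]$, which is the second identity.

Finally, $\partial_i\beta=H_i$, and $\dot\partial_i\beta=a_iH_i$ by \eqref{eq:short}. So
$\mathsf L_i\Psi(\beta)=\frac12H_i^2(\Psi''-\Psi)(\beta)$, and the third identity follows from
\eqref{eq:ODE}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:compact}]
We first show that $\beta$ is bounded along the sequence. For $j\in J$, let $\zeta_j>0$ be
the length covered by the $\psi$-excursions which stay in the cable of $j$. The law of
$(\zeta_j)$ does not depend on $(r,\phi)$. On this cable $u_\phi$ has slope
$|(Q\phi)_j|$, so \eqref{eq:hit} gives
\[
 \phi\cdot T^\Kc\phi\ge\sum_{j\in J}\zeta_j\,(Q\phi)_j^2,
 \qquad\text{while}\qquad
 \beta=\sum_{j\in J}\psi_j\,|(Q\phi)_j| .
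\]
Hence $\beta\to\infty$ forces both $q\to0$ and $\Psi(\beta)\to0$, which is excluded.

Pass to a subsequence such that $r^m\to r^*\in\prod_i[0,r_i^0]$. Let $V^*$ be the set of
inner vertices incident to a cable with $r_i^*=0$. Let $\Gc^*$ be obtained from
$\Gc_{r^*}$ by cutting at the vertices of $V^*$ and discarding the components which
contain no tip of $J$. If $V^*=\emptyset$, then $\Gc^*=\Gc_{r^*}$ and all $r_i^*$ are
positive. Otherwise $\Gc^*$ has fewer inner vertices than $\Gc$. It remains to show that
$(q,\beta)$ converges to its value for some boundary data on $\Gc^*$.

Let $u^m\ge0$ be the harmonic extension of $\phi^m$ to $\Gc_{r^m}$. Since $\beta$ is
bounded, $u^m$ is bounded on the cables of the tips in $J$. At an inner vertex outside
$V^*$, the value of $u^m$ is an average of the neighboring values, with weights bounded
away from $0$. Boundedness therefore propagates to all vertices of $\Gc^*$, tips included.
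Along a subsequence, these values converge to those of $u_{\phi^*}$, for some
$\phi^*\ge0$ on the tips of $\Gc^*$ which vanishes on $J$. In particular, $\beta$ converges
to its value for $(\Gc^*,\phi^*,\psi)$.

Construct all the soups and $\psi$-clouds by restriction from those of $\Gc$, and write
$\Kc^m$ and $\Kc^*$ for the resulting sets. We claim that almost surely $\Kc^m=\Kc^*$ for
large $m$. The set $\Kc^*$ is at a positive distance from the tips of $\Gc^*$ outside $J$.
So the paths which form it lie in $\Gc_{r^m}$ for large $m$. Any other $\psi$-excursion,
and any other loop which meets these paths, must visit one of those tips. Its diameter is
thus bounded below, and there are only finitely many such paths. By (F1), each of them
travels a positive distance into $\Gc\setminus\Gc_{r^*}$. Hence none of them lies in
$\Gc_{r^m}$ for large $m$. This proves the claim.

For $A=\Kc^*$, the right side of \eqref{eq:hit} is a Dirichlet problem on a finite
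electrical network. Its boundary values and resistances converge, and a resistance to the
ground which tends to $0$ grounds its vertex in the limit. Thus $M$ converges almost
surely to its value for $(\Gc^*,\phi^*,\psi)$. By bounded convergence, so does $q$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:arcsine}}
\begin{proof}[Proof of Theorem~\ref{thm:arcsine}]
We first consider a network and $\alpha\le\frac12$. Write $\theta=\theta_{xy}$. We have
$G^{\{y\}}(x,x)=(1-\theta^2)G(x,x)$, so by (F2) the probability that no loop visits both
$x$ and $y$ is $(1-\theta^2)^\alpha$. Condition on this event and cut at $x$ and $y$.
By (F3), the loops through $x$ and those through $y$ give two independent clouds, with
local times
\[
 \ell_x=(1-\theta^2)G(x,x)\,\mathsf g_\alpha,\qquad
 \ell_y=(1-\theta^2)G(y,y)\,\mathsf g_\alpha' .
\]
Here and below the Gamma variables are independent. Inverting the Green matrix of
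$\{x,y\}$ shows that the conductance between $x$ and $y$ is
$G(x,y)/((1-\theta^2)G(x,x)G(y,y))$. Hence
$\beta=2\theta\sqrt{\mathsf g_\alpha\mathsf g_\alpha'}$.

Put $U=\mathsf g_\alpha/\mathsf g_\nu$. It has density
$\frac{\sin\pi\alpha}\pi\,s^{\alpha-1}/(1+s)$ on $(0,\infty)$, and $1/(1+U)$ has the law of
$\mathsf b$. By Theorem~\ref{thm:main} and \eqref{eq:Psi},
\[
 \Pb(x\not\leftrightarrow y)\ge(1-\theta^2)^\alpha\,\Eb\big[e^{-\theta^2U\mathsf g'_\alpha}\big]
 =\frac{\sin\pi\alpha}\pi\int_0^\infty
 \Big(\frac{(1-\theta^2)s}{1+\theta^2s}\Big)^\alpha\frac{ds}{s(1+s)} .
\]
The substitution $s\mapsto(1-\theta^2)s/(1+\theta^2s)$ preserves $ds/(s(1+s))$. So the right
side equals $\Pb(U<\theta^{-2}-1)=\Pb(\mathsf b>\theta^2)$, which proves \eqref{eq:arcsine}.
For $\alpha\ge\frac12$ the one inequality used is reversed. On an interval it is an equality,
by Lemma~\ref{lem:cable}.

For \eqref{eq:cap}, let $\psi=\sqrt{2u}$ at all tips, and put $g=G(x,x)$. By
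\eqref{eq:hit}, the left side of \eqref{eq:cap} is the probability that the $\psi$-cloud
misses $\Cc_x$. This cloud misses $x$ with probability $e^{-u/g}$. Condition on this
event, cut at $x$ and use (F3). Now $\beta=2\sqrt{u\mathsf g_\alpha/g}$, so
Theorem~\ref{thm:main} gives the lower bound $\Eb[e^{-u(1+U)/g}]$, as required.

Finally, exhaust an infinite graph by networks. The Green's functions and the clusters
increase to those of the whole graph, so \eqref{eq:arcsine} and its reverse pass to the
limit. So does \eqref{eq:cap}, because capacity is continuous along increasing unions and
is larger when computed in a subnetwork.
\end{proof}

\section{Passage to the Brownian loop soup}
From now on we work in $\Rb^3$, and $0<\alpha\le\frac12$. For a ball $B$ of radius $\rho$
and an open set $D$, let
\[
 h_B:=\rho^{-5/2}\one_B,\qquad
 \mathbf m^D_B:=\frac12\iint h_B(x)h_B(y)\,\mu^D_{x,y}\,dx\,dy .
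\]
By scaling, the mass of $\mathbf m_B^D$ is bounded by a universal constant. The balls need
not be contained in $D$.

\subsection{Connecting two Brownian paths}
\begin{proposition}\label{prop:cont}
There is $C=C(\alpha)$ such that for every open set $D\subseteq\Rb^3$ and all balls $B,B'$,
\[
 \iint\Pb(\omega\text{ and }\omega'\text{ are connected in }\Lc^\alpha_D)\,
 \mathbf m^D_B(d\omega)\,\mathbf m^D_{B'}(d\omega')\le C\beta^{2\nu},
\]
where $\beta=\iint h_B(x)G_D(x,y)h_{B'}(y)\,dx\,dy$.
\end{proposition}

We approximate by the continuous-time simple random walk on $n^{-1}\Zb^3$, run at the speed
for which it converges to standard Brownian motion. We need the known fact that two
walks which come close are likely to intersect; see \cite{Law96,SS18} for stronger
statements. We include the usual proof.

\begin{lemma}\label{lem:near}
Let $X,X'$ be independent such walks, and let $0<t_0<t_1$. Uniformly over starting points in a
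bounded set and over $t,t'\in[t_0,t_1]$,
\[
 \lim_{\eta\to0}\limsup_{n\to\infty}\Pb\big(0<\dist(X[0,t],X'[0,t'])\le\eta\big)=0 .
\]
\end{lemma}
\begin{proof}
Let $s_j=4^j\eta$, and let $N$ be maximal with $4s_N\le\sqrt\eta$. Fix
$x\in\frac\eta2\Zb^3$ and $1\le j\le N$. After $X$ first enters $\Bc_{2\eta}(x)$, wait until
it leaves $\Bc_{2s_j}(x)$, and consider the piece that it then traces until it has moved a
distance $s_j/2$. Call $j$ \emph{good} if a walk started anywhere in $\Bc_{s_j+1/n}(x)$
hits this piece before leaving $\Bc_{4s_j}(x)$ with probability at least $\kappa$.

Let $\vartheta>0$. With probability at least $1-\vartheta/2$, the piece lasts for a time at least
$c_\vartheta s_j^2$. The normalized occupation measure of $X$ during this time has expected
Green energy at most $C_\vartheta/s_j$. By Markov's inequality and the second moment method, there
is $\kappa=\kappa(\vartheta)>0$ such that, for large $n$, each $j$ is good with probability at
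least $1-\vartheta$ given the past. So fewer than $N/2$ scales are good with probability at most
$2^N\vartheta^{N/2}$. This is $O(\eta^4)$ if $\vartheta$ is small enough.

Up to an event of arbitrarily small probability, $X[0,t]$ stays in a fixed ball. By a union bound
over $O(\eta^{-3})$ points, we may thus assume that at least $N/2$ scales are good for
every $x$ such that $X[0,t]$ meets $\Bc_{2\eta}(x)$.

Stop $X'$ when it first comes within $\eta$ of $X[0,t]$, and choose $x$ within $\eta/2$ of its
position. By the strong Markov property, $X'$ then avoids the good pieces until it leaves
$\Bc_{\sqrt\eta}(x)$ with probability at most $(1-\kappa)^{N/2}$. Otherwise the two paths
intersect within the time intervals $[0,t]$ and $[0,t']$, unless the terminal point of one is
within $2\sqrt\eta$ of the other path. The probability of this last event tends to $0$, because
the terminal points have bounded densities and Brownian paths have zero volume.
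\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cont}]
Let $\mathcal P,\mathcal P'$ be independent Poisson processes with intensities
$\mathbf m_B^D,\mathbf m_{B'}^D$. We show that
\begin{equation}\label{eq:contcloud}
 \Pb(\mathcal P\text{ and }\mathcal P'\text{ are connected in }\Lc_D^\alpha)\le1-\Psi(\beta).
\end{equation}
This suffices: restrict to the event that each process consists of exactly one path, and
use Lemma~\ref{lem:Psi} and the bound on the masses.

Let $D'$ be bounded and open with $\overline{D'}\subseteq D$. Consider the network of the
walk on $n^{-1}\Zb^3$ killed outside $D'$. Its edges have length $2n$. Denote its bridge and path
measures by $\mu^n_{x,y,t}$ and $\mu^n_{x,y}$, where heat kernels are densities with respect to
$n^{-3}$ times counting measure.

Attach two extra cables of length $L$ to each inner vertex $x$. Put
$\phi=Ln^{-3}h_B(x)$ at the tip of the first and $\psi=Ln^{-3}h_{B'}(x)$ at the tip of the
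second. On the vertices, the $\phi$-cloud induces paths of intensity
$\frac12n^{-6}\sum_{x,y}h_B(x)h_B(y)\mu^n_{x,y}$, except for an additional killing
conductance $2/L$ at each vertex. The same holds for $\psi$. Apply Theorem~\ref{thm:main}
and let $L\to\infty$. We obtain the lattice version of \eqref{eq:contcloud}, with
\[
 \beta_n=n^{-6}\sum_{x,y}h_B(x)\,|\mu^n_{x,y}|\,h_{B'}(y)
\]
in place of $\beta$. Staying in $\overline{D'}$ is a closed condition, and exit times from $D'$
have uniform exponential tails. So the invariance principle gives $\limsup_n\beta_n\le\beta$.

Now keep only the loops and paths with durations in a fixed compact subinterval of
$(0,\infty)$ and with roots in a fixed ball containing $D'$. Before restriction to $D'$, their
lattice intensities are finite and converge weakly to the Brownian ones, by the local
limit theorem and the invariance principle for bridges. Hence the Poisson samples can be
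coupled so that, with probability tending to one, they are matched in pairs at Hausdorff
distance $o(1)$.

Each bridge is the union of its first half and its reversed second half. Each of these has
a bounded density with respect to a free walk. By Lemma~\ref{lem:near} and a first moment
bound, with probability tending to one the partners of any two intersecting Brownian paths
also intersect. Thus a connecting Brownian chain in the open set $D'$ yields a connecting
lattice chain in $D'$. Such a Brownian chain therefore exists with probability at most
$1-\Psi(\beta)$. Chains are finite, so removing the restriction on durations and letting
$D'\uparrow D$ proves \eqref{eq:contcloud}.
\end{proof}

\subsection{Replacing loops by paths}
To use Proposition~\ref{prop:cont}, we find in each crossing cluster a loop which can play
the role of $\omega$.

\begin{definition}
A loop \emph{$\epsilon$-lingers} in a ball $B$ if its duration is at least $3\epsilon^2$ and
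it stays in $B$ during some cyclic time interval of length $3\epsilon^2$.
\end{definition}

\begin{lemma}\label{lem:linger}
For every ball $B$ of radius $\rho$, every open set $D$ and every $\sigma$-compact set $A$,
\[
 \ml^D(\ell\ \text{$\epsilon$-lingers in $B$ and hits }A)
 \le C(\rho/\epsilon)^5\,\mathbf m_B^D(\text{hit }A).
\]
\end{lemma}
\begin{proof}
Let $\ell$ be a lingering loop of duration $t$. The pairs
$(u,s)\in[0,t]\times[\epsilon^2,2\epsilon^2]$ with $\ell(u),\ell(u+s)\in B$ have area at
least $\epsilon^4$. The measure $\int\mu_{x,x,t}\,dx$ is invariant under time shifts, so
integration over $u$ cancels the factor $1/t$ in $\ml$. The left side is therefore at most
\[
 \epsilon^{-4}\iint_{B\times B}dx\,dy\int_{\epsilon^2}^{2\epsilon^2}ds\int_{\epsilon^2}^\infty ds'\,
 \big(\mu^D_{x,y,s}\otimes\mu^D_{y,x,s'}\big)(\text{one of the two paths hits }A).
\]
Keep the path which hits $A$. The other one has total mass at most
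$\int_{\epsilon^2}^\infty(2\pi s)^{-3/2}ds\le C/\epsilon$. This gives the bound
$C\epsilon^{-5}\iint_{B\times B}\mu^D_{x,y}(\text{hit }A)\,dx\,dy$.
\end{proof}

We use two further facts. First, by \cite[Theorem~1.2]{CD25} and monotonicity in $\alpha$,
\begin{equation}\label{eq:CD}
 \lim_{L\to\infty}\Pb\big(\overline{\Bc_1}\overset{\Lc^\alpha}{\longleftrightarrow}\partial\Bc_L\big)=0 .
\end{equation}
Second, for $t\ge a^2$, the $a$-neighborhood of a bridge of duration $t$ has expected volume
at most $Cat$, as one sees by cutting the bridge into pieces of duration $a^2$. Integrating
against $t^{-5/2}dt$ gives
\begin{equation}\label{eq:long}
 \ml(\ell\text{ hits }\Bc_a\text{ and has duration at least }s^2)\le Ca/s,\qquad s\ge a .
\end{equation}

\begin{lemma}\label{lem:good}
Fix $R\ge1$ and $\eta\in(0,\frac12)$, and put $\rho=\epsilon^{1-\eta}$. Let $E_\epsilon$ be the
event that, for all $z\in\overline{\Bc_R}$, every cluster which meets both
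$\Bc_{\rho/8}(z)$ and $\partial\Bc_{\rho/2}(z)$ contains a loop that $\epsilon$-lingers in
$\Bc_\rho(z)$. Then $\Pb(E_\epsilon^c)=O(\epsilon^N)$ as $\epsilon\to0$, for every $N$.
\end{lemma}
\begin{proof}
Put $\rho'=\epsilon^{1-\eta/2}$, and consider the following two properties.
\begin{itemize}
\item[(i)] On every loop which meets $\Bc_{R+1}$, all pieces of duration at most $3\epsilon^2$
have diameter at most $\rho'$.
\item[(ii)] No chain of loops of diameter at most $\rho'$ meets $\Bc_{R+1}$ and has
diameter at least $\rho/4$.
\end{itemize}
They imply $E_\epsilon$ for small $\epsilon$. Indeed, follow a chain from $\Bc_{\rho/8}(z)$
up to its first loop which meets $\partial\Bc_{\rho/2}(z)$. By (ii), one of these loops has
diameter greater than $\rho'$. By (i), that loop lingers in $\Bc_\rho(z)$.

For (i), loops of duration above $\epsilon^{-2N}$ contribute $O(\epsilon^N)$ by
\eqref{eq:long}. A bridge of duration $t$ violates the diameter bound with probability at
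most $C(1+t/\epsilon^2)\exp(-c(\rho')^2/\min(t,\epsilon^2))$. Its translates which meet
$\Bc_{R+1}$ have volume at most $C(R+1+\text{diameter})^3$. Since
$\rho'/\epsilon=\epsilon^{-\eta/2}$, the Cauchy--Schwarz inequality and integration over
$t\le\epsilon^{-2N}$ give a bound smaller than any power of $\epsilon$.

For (ii), we start with a zero--one argument, also used in \cite{Gao26}. By
\eqref{eq:CD}, there is $L$ such that the probability there is less than $1$. Let $O_s$ be the
event that this crossing is made by loops of diameter at most $s$. These events decrease, as
$s\downarrow0$, to a tail event of probability less than $1$. Hence $\Pb(O_s)\to0$.

For $s\le1$, the translates of $O_s$ by $\Zb^3$ are finitely dependent, with a range that does
not depend on $s$. A chain of such loops with diameter $m>4L$ makes these translates occur along
a lattice path of at least $cm$ sites. By a Peierls argument, for a small fixed $s$, such a
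chain meets a given unit ball with probability at most $Ce^{-cm}$. After scaling by
$\rho'/s$ and a union bound, (ii) fails with probability at most
$C(\rho')^{-3}\exp(-c\epsilon^{-\eta/2})$.
\end{proof}

\section{Bounds on the exponents}
In this section $\eta\in(0,\frac12)$ is fixed, $\epsilon$ is small, and
$\rho=\epsilon^{1-\eta}$. Constants may depend on $\eta$.

\subsection{The one-arm exponent}
\begin{proof}[Proof of Theorem~\ref{thm:arm}]
Put $\epsilon_1=\epsilon^\eta$, and apply Lemma~\ref{lem:good} with $R=1$ at both scales
$\epsilon$ and $\epsilon_1$. The event $E_\epsilon\cap E_{\epsilon_1}$ fails with probability
$O(\epsilon)$. On this event, a cluster which joins $\Bc_{\rho/8}$ to $\partial\Bc_1$ contains a
loop $\ell$ that $\epsilon$-lingers in $B=\Bc_\rho$, and a loop $\ell'$ that
$\epsilon_1$-lingers in $B'=\Bc_2$.

The case $\ell=\ell'$ has probability at most $C\rho/\epsilon_1$, by \eqref{eq:long}. By the
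Mecke formula, the case $\ell\ne\ell'$ has probability at most
\[
 \alpha^2\iint\Pb(\ell\cap\Lambda(\ell')\ne\emptyset)\,\ml(d\ell)\,\ml(d\ell'),
\]
where the integral is over pairs of loops which linger as above. Apply
Lemma~\ref{lem:linger} with $A=\Lambda(\ell')$ to replace $\ell$ by a path $\omega$. Apply it again
with $A=\Lambda(\omega)$ to replace $\ell'$ by a path $\omega'$. For these two balls and $D=\Rb^3$, we have
$\beta\le C\rho^{1/2}$. Proposition~\ref{prop:cont} then bounds the integral by
$C(\rho/\epsilon)^5\epsilon_1^{-5}\rho^\nu$. Altogether,
\[
 \Pb\big(\Bc_{\rho/8}\overset{\Lc^\alpha}{\longleftrightarrow}\partial\Bc_1\big)
 \le C\epsilon^{-10\eta}\rho^{\nu}.
\]
By scale invariance, $\xi_{\rm arm}(\alpha)\ge\nu-10\eta/(1-\eta)$. Let $\eta\to0$.
\end{proof}

\subsection{The generalized intersection exponent}
Let $\gamma$ be a path sampled from the normalized measure $\mathbf m^{\Rb^3}_{\Bc_1}$,
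independently of $\Lc^\alpha$. By \eqref{eq:CD} and scaling, $\Lambda(\gamma)$ is almost surely
bounded. Fix $R>4$ such that, with positive probability, $\gamma$ leaves $\Bc_4$ and
$\Lambda(\gamma)\subseteq\Bc_R$. Let $W$ be an independent Brownian motion started from a point
with $|W_0|=R+2$.

For $t\in[0,1]$, let $A_t$ be the event that $3\le|W_t|\le R+1$, that
$W[0,t]\cap\Lambda(\gamma)=\emptyset$, and that at least one of the following holds:
\begin{itemize}
\item[(a)] $\gamma$ spends a time at least $\epsilon^2$ in $\Bc_\rho(W_t)$;
\item[(b)] some cluster which meets $\gamma$ contains a loop that $\epsilon$-lingers in
$\Bc_\rho(W_t)$.
\end{itemize}
We bound the probability of $A_t$ from both sides.

\begin{lemma}\label{lem:lower}
For small $\epsilon$, we have $\int_0^1\Pb(A_t)\,dt\ge c\epsilon^2$.
\end{lemma}

\begin{lemma}\label{lem:upper}
Let $e^r=1/(2\rho)$. For all $t\in[0,1]$, we have
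$\Pb(A_t)\le C\epsilon^{-5\eta}\rho^\nu\,\Eb[Z_r^{2\nu}]$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:GIE}, assuming Lemmas~\ref{lem:lower} and~\ref{lem:upper}]
The two lemmas give $\Eb[Z_r^{2\nu}]\ge c\epsilon^{2+5\eta}\rho^{-\nu}$. Hence
\[
 \xi_\alpha(1,2\nu)\le\frac{2+5\eta}{1-\eta}-\nu .
\]
Letting $\eta\to0$ gives $\xi_\alpha(1,2\nu)\le2-\nu=1+\alpha$.

By Jensen's inequality and monotonicity in $\alpha$,
\[
 \xi_\alpha(1,2\nu)\ge\nu\,\xi_\alpha(1,2)\ge\nu\,\xi_0(1,2)=\nu .
\]
This gives the lower bound and both bounds on $\xi_\alpha(1,2)$. Finally,
$\xi_\alpha(1,1)\le\xi_\alpha(1,2\nu)$, because $2\nu\ge1$ and $Z_r\le1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
Brownian segments in $\Rb^3$ are not polar. So, with positive probability,
$\Lambda(\gamma)\subseteq\Bc_R$ and $W$ hits $\gamma$ before time $1$ and before it hits
$\overline{\Bc_3}$. We intersect this event with two others, whose probabilities tend to
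one. The first is $E_\epsilon$, with $R+1$ in place of $R$. The second is that $\gamma$ and
$W|_{[0,1]}$ move by less than $\rho/8$ in every time interval of length $\epsilon^2$.

On the intersection, let $\tau=\inf\{t:W_t\in\Lambda(\gamma)\}$. Then $\epsilon^2<\tau\le1$ and
$W_\tau\in\overline{\Lambda(\gamma)}$. Let $t\in(\tau-\epsilon^2,\tau)$. Then $W[0,t]$
avoids $\Lambda(\gamma)$, we have $3\le|W_t|\le R+1$, and $\Lambda(\gamma)$ meets
$\Bc_{\rho/8}(W_t)$.

If $\gamma$ meets $\Bc_{\rho/2}(W_t)$, then (a) holds, because $\gamma$ must still travel to its
endpoint in $\Bc_1$. Otherwise, a cluster which meets $\gamma$ joins $\Bc_{\rho/8}(W_t)$ to
$\partial\Bc_{\rho/2}(W_t)$, and (b) holds by the definition of $E_\epsilon$. Thus, with probability
bounded below, $A_t$ occurs for all $t$ in an interval of length $\epsilon^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
Let $V=\Lambda(W[0,t])$. Let $\mathcal F$ be generated by $W[0,t]$ and by the loops which form
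$V$. Revealing these loops generation by generation shows that, given $\mathcal F$, the
other loops form a Poisson process of intensity $\alpha\ml$ restricted to loops avoiding
$V$. On $A_t$, the path $\gamma$ avoids $V$, and the clusters which meet $\gamma$ consist of these
other loops.

Assume that $3\le|W_t|\le R+1$, and put $B=\Bc_\rho(W_t)$ and $B'=\Bc_1$. Write $V$ as an
increasing union of compact sets $V_m$, and let $D=\Rb^3\setminus V_m$. The loops avoiding
$V$ are conditionally dominated by a soup $\Lc_D^\alpha$, and $\gamma\subseteq D$ on $A_t$.

Let $Y_m$ be the probability that a Brownian motion started uniformly on
$\partial\Bc_{2\rho}(W_t)$ reaches $\partial\Bc_1(W_t)$ without hitting $V_m$. Define $Y$ in the
same way with $V$, so that $Y_m\downarrow Y$. A Brownian motion from $y\in B$ hits
$\partial\Bc_{2\rho}(W_t)$ with a bounded density relative to the uniform law. It must then
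reach $\partial\Bc_1(W_t)$ before it can enter $B'$. Hence
\begin{equation}\label{eq:Gbound}
 G_Dh_{B'}(y)\le CY_m\quad(y\in B),
 \qquad\text{and so}\qquad\beta\le C\rho^{1/2}Y_m .
\end{equation}

Under $\mathbf m^D_{B'}$, the occupation density of the path is $\frac12(G_Dh_{B'})^2$. By Markov's
inequality and \eqref{eq:Gbound}, case (a) contributes at most $C\epsilon^{-2}\rho^3Y_m^2$ to
$\Pb(A_t\mid\mathcal F)$. By the Mecke formula, case (b) contributes at most
\[
 C\int\Eb\Big[\ml^D\big(\ell\ \text{$\epsilon$-lingers in $B$ and hits }\Lambda(\gamma)\big)\Big]\,
 \mathbf m^D_{B'}(d\gamma),
\]
where $\Lambda(\gamma)$ is now formed with $\Lc_D^\alpha$. By Lemma~\ref{lem:linger},
Proposition~\ref{prop:cont} and \eqref{eq:Gbound}, this is at most
$C(\rho/\epsilon)^5(\rho Y_m^2)^\nu$. The constants do not depend on $D$. Since $\rho Y_m^2\le1$
and $\rho/\epsilon=\epsilon^{-\eta}$, letting $m\to\infty$ gives
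\[
 \Pb(A_t\mid\mathcal F)\le C\epsilon^{-5\eta}\rho^\nu\,Y^{2\nu}\,\one_{\{|W_t|\le R+1\}} .
\]

It remains to compare $Y$ with $Z_r$. Translate space by $-W_t$ and scale it by
$1/(2\rho)$. The time reversal of $W[0,t]$ becomes a Brownian motion from the origin, and the
loops still form an independent soup of intensity $\alpha$. If $|W_t|\le R+1$, then
$|W_t-W_0|\ge1$, so the reversed path reaches $\partial\Bc_{e^r}$. Its part between the hitting
times of $\partial\Bc_1$ and $\partial\Bc_{e^r}$ is the first path in the definition of $Z_r$, and the
image of $V$ contains the corresponding set $\Lambda_r$. Thus $Y\le Z_r$ on this event. Taking
expectations completes the proof.
\end{proof}

\end{document}
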